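\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cqfd{\quad\Box}
\def\ni{\noindent}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\title{\bf Greedy versus optimal vector quantization:\\ a distribution-free comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare $L^p$-optimal greedy quantization sequences with $L^p$-optimal quantizers for an arbitrary $\R^d$-valued random vector $X\in L^p$ and an arbitrary norm. When $p\le 1$ or $d=1$, we show that the first $KN$ greedy points quantize $X$ at least as well as the best $N$-quantizer, where $K$ depends only on $p$ and $d$. For all $p$ and $d$, we show that $K\ell N$ greedy steps divide the excess over the optimal distortion at level $N$ by $2^{2^\ell}$, whereas the classical supermodularity bound is only exponential in $\ell$. An example in the Euclidean space $\R^5$ shows that, for $p=2$, the first statement fails and the double exponential is the true order. We also prove that greedy sequences converge at rate $N^{-1/d}$ if and only if optimal quantizers do, the loss on the asymptotic constant being at most $(1+p/d)^{1/p+1/d}$.
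\end{abstract}

\bigskip
\ni {\em 2020 AMS Classification:} 41A25, 60E99, 68W25, 90B80.

\section{Introduction and background on greedy quantization}

Fix $p\in(0,+\infty)$, a norm $|\,.\,|$ on $\R^d$ and a random vector $X\in L^p_{\R^d}(\P)$ with distribution $\mu$. The $L^p$-mean quantization error of a finite nonempty grid $\Gamma\subset\R^d$, and the optimal error at level $N$, are
\[
e_p(\Gamma,X)=\big\|d(X,\Gamma)\big\|_p,\qquad e_{p,N}(X)=\min_{|\Gamma|\le N}e_p(\Gamma,X).
\]
The minimum is attained (see~\cite{GL} and~\cite[Section~1]{LP}). For distributions with a density, its asymptotic behaviour is given by the following classical result.

\begin{Thm}[Zador's Theorem, see~\cite{GL} and~\cite{LP}]\label{thm:Zador}
Assume $\E|X|^{p+\delta}<+\infty$ for some $\delta>0$, and let $\varphi$ be the density of the absolutely continuous part of $\mu$. There is a constant $\widetilde J_{p,d}\in(0,+\infty)$, which does not depend on $\mu$, such that
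\[
\lim_N N^{\frac1d}e_{p,N}(X)=\widetilde J_{p,d}\Big(\int_{\R^d}\varphi^{\frac d{p+d}}d\lambda_d\Big)^{\frac1p+\frac1d}.
\]
\end{Thm}

An {\em $L^p$-optimal greedy sequence} $(a_n)_{n\ge1}$ is built one point at a time. With $a^{(0)}=\emptyset$ and $a^{(n)}=\{a_1,\dots,a_n\}$, one requires
\begin{equation}\label{eq:greedy}
a_{n+1}\in{\rm argmin}_{y\in\R^d}\,e_p\big(a^{(n)}\cup\{y\},X\big),\qquad n\ge0 .
\end{equation}
Such sequences exist for every $X\in L^p$ \cite[Proposition~2.1]{LP}. We fix one of them and denote the greedy and optimal distortions by
\[
A_n=e_p(a^{(n)},X)^p,\qquad V_N=e_{p,N}(X)^p .
\]

Brancolini, Buttazzo, Santambrogio and Stepanov~\cite{BBSS} obtained the rate $N^{-1/d}$ for greedy sequences when $p=1$ and $\mu$ has a density on a compact convex set. The main theorem of Luschgy and Pag\`es~\cite[Theorem~3.1]{LP} states that
\begin{equation}\label{eq:rate}
\limsup_N N^{\frac1d}e_p(a^{(N)},X)<+\infty
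\end{equation}
provided a certain maximal function of $\mu$ and of the sequence belongs to $L^{p/(p+d)}(\mu)$. They also conjectured that, for singular $\mu$, greedy sequences converge at the same rate as optimal quantizers. El Nmeir, Luschgy and Pag\`es~\cite{ELP} later proved non-asymptotic versions of~\eqref{eq:rate} under other assumptions, for instance $\E\,|X|^p(\log^+|X|)^{p/d+\delta}<+\infty$. These results all require a hypothesis on $\mu$, and their benchmark is $N^{-1/d}$ rather than the optimal error itself.

A direct comparison with the optimum is available in the clustering literature. The distortion is a supermodular function of the grid, so the argument of Nemhauser, Wolsey and Fisher~\cite{NWF} gives
\begin{equation}\label{eq:NWF}
A_{n+\ell N}-V_N\le e^{-\ell}\,(A_n-V_N)_+ .
\end{equation}
This was exploited by Boutsidis, Liberty and Sviridenko~\cite{BLS} and by Hsu and Telgarsky~\cite{HT}. The number of steps that~\eqref{eq:NWF} needs to approach $V_N$ grows with $\log(A_n/V_N)$. To obtain a distribution-free guarantee, these authors start the greedy procedure from a good grid produced by another algorithm. Mettu and Plaxton~\cite{MP} construct, for $p=1$ on finite metric spaces, nested grids that are within a constant factor of the optimum, but by a rule different from~\eqref{eq:greedy}.

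Our main result, Theorem~\ref{thm:main}, concerns the sequence~\eqref{eq:greedy} itself and assumes nothing beyond $X\in L^p$. It provides an integer $K=K(p,d)$ such that
\[
e_{p,KN}(X)\le e_p(a^{(KN)},X)\le e_{p,N}(X)\qquad\mbox{if } p\le1\mbox{ or }d=1,
\]
and, for all $p$ and $d$,
\[
A_{n+K\ell N}-V_N\le 2^{-2^\ell}(A_n-V_N)_+ .
\]
The two regimes really differ. For $p=2$ and $d\ge5$, we construct distributions with $N$ atoms on which every greedy sequence needs at least $N^{3/2}/8$ steps to reach zero error, and for which the double exponential cannot be improved. To our knowledge these three statements are new. Their proofs use the geometry of $\R^d$ and the exact optimality of each greedy point, neither of which enters~\eqref{eq:NWF}.

\medskip
Section~\ref{sec:gain} collects three lemmas on the gain of one greedy step. Section~\ref{sec:main} contains the comparison theorem and its proof. In Section~\ref{sec:rates} we characterize~\eqref{eq:rate} and treat singular distributions. Section~\ref{sec:further} discusses sharpness and open questions, and the counterexample is constructed in the Appendix.

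\medskip
\ni{\sc Notations:} $\bullet$ $B(x,\rho)$ is the closed ball, $\lambda_d$ is the Lebesgue measure and $d(x,\emptyset)=+\infty$.

\smallskip
\ni $\bullet$ $U\lesssim V$ means $U\le cV$ with $c$ depending only on $p$ and $d$.

\smallskip
\ni $\bullet$ By comparison of volumes, a subset of a ball of radius $\rho$ whose points are at mutual distance at least $s$ has at most $(1+2\rho/s)^d$ elements. We call this the {\em packing bound}.

\section{First properties of the greedy gains}\label{sec:gain}

The {\em maximal gain} of a finite nonempty grid $\Gamma$ is
\[
G(\Gamma)=\sup_{y\in\R^d}\Big(e_p(\Gamma,X)^p-e_p(\Gamma\cup\{y\},X)^p\Big)=\sup_{y\in\R^d}\int\big(d(x,\Gamma)^p-|x-y|^p\big)_+\,\mu(dx).
\]
For $n\ge1$ we set
\[
\delta_n(x)=d(x,a^{(n)}),\qquad r_n=\delta_n(a_{n+1}),\qquad g_n=G(a^{(n)})=A_n-A_{n+1}.
\]
Since $\delta_n$ is non-increasing in $n$, so is $g_n$. We say that $x$ is {\em captured} at step $n$ if $|x-a_{n+1}|<\delta_n(x)$.

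The first lemma is the classical argument of~\cite{NWF}, see also~\cite{BLS,HT}.

\begin{Lem}\label{lem:super}
For all integers $n,k\ge1$ and $m\ge0$,
\[
A_n-V_k\le k\,g_n\qquad\mbox{and}\qquad A_{n+m}-V_k\le e^{-m/k}(A_n-V_k)_+ .
\]
\end{Lem}

\ni{\bf Proof.} Let $\Gamma$ be optimal at level $k$. Integrating
$\delta_n(x)^p-d(x,\Gamma)^p\le\sum_{y\in\Gamma}(\delta_n(x)^p-|x-y|^p)_+$
gives the first inequality. It implies $A_{n+1}-V_k\le(1-\frac1k)(A_n-V_k)$, which we iterate.$\cqfd$

\medskip
The next lemma is a multi-scale form of the micro-macro inequalities of~\cite{GLP} (see also~\cite{BBSS,LP}).

\begin{Lem}\label{lem:tail}
Let $\Gamma$ be a finite nonempty grid, $z\in\R^d$ and $s>0$. Let $T$ be a Borel set on which $|x-z|\ge s$ and $d(x,\Gamma)\ge\frac12|x-z|$. Then
\[
\mu(T)\lesssim \frac{G(\Gamma)}{s^p}\qquad\mbox{and}\qquad\int_T|x-z|^{p-1}\mu(dx)\lesssim\frac{G(\Gamma)}{s}.
\]
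\end{Lem}

\ni{\bf Proof.} For $\rho=2^js$, $j\ge0$, let $T_\rho=T\cap\{\rho\le|x-z|<2\rho\}$. By the packing bound, $T_\rho$ is covered by $17^d$ balls $B(y,\rho/4)$. On $T_\rho\cap B(y,\rho/4)$ we have $d(x,\Gamma)^p-|x-y|^p\ge(\rho/2)^p-(\rho/4)^p$. Hence $\mu(T_\rho)\lesssim G(\Gamma)\rho^{-p}$, and both bounds follow by summing over $j$.$\cqfd$

\medskip
It follows that a fixed part of each gain is earned at distance $O(r_n)$ from the new point.

\begin{Lem}\label{lem:local}
There is a constant $H=H(p,d)\ge1$ with the following property. Assume $g_n>0$, and let $U_n$ be the set of points of $B(a_{n+1},Hr_n)$ captured at step $n$. Then $r_n>0$, $\delta_n>r_n/2$ on $U_n$, and
\[
g_n\lesssim \mu(U_n)\,r_n^p .
\]
\end{Lem}

\ni{\bf Proof.} Write $a=a_{n+1}$ and $r=r_n$. As $g_n>0$, we have $a\notin a^{(n)}$, so $r>0$. A captured point $x$ satisfies $r\le|x-a|+\delta_n(x)<2\delta_n(x)$.

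Let $T$ be the set of captured points outside $B(a,Hr)$. Since $\delta_n(x)\le|x-a|+r$ and $H\ge1$, we have $\delta_n(x)^p-|x-a|^p\lesssim r|x-a|^{p-1}$ on $T$. By Lemma~\ref{lem:tail} with $\Gamma=a^{(n)}$ and $z=a$, the contribution of $T$ to $g_n$ is $\lesssim g_n/H$. We fix $H$ so that it is at most $g_n/2$. Since $\delta_n\le 2Hr$ on $U_n$, we obtain $g_n/2\le(2Hr)^p\mu(U_n)$.$\cqfd$

\section{Greedy quantization keeps pace with optimal quantization}\label{sec:main}

\subsection{A general comparison result}

\begin{Thm}\label{thm:main}
Let $p\in(0,+\infty)$ and $d\ge1$. There is an integer $K=K(p,d)$ such that the following holds for every norm on $\R^d$, every $X\in L^p_{\R^d}(\P)$, every $L^p$-optimal greedy sequence and every $N\ge1$.

\smallskip
\ni$(a)$ If $p\le1$ or $d=1$, then
\[
e_p(a^{(KN)},X)\le e_{p,N}(X).
\]
$(b)$ In all cases, for all integers $n,\ell\ge1$,
\[
e_p(a^{(n+K\ell N)},X)^p-e_{p,N}(X)^p\le2^{-2^\ell}\Big(e_p(a^{(n)},X)^p-e_{p,N}(X)^p\Big)_+ .
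\]
\end{Thm}

The proof rests on a comparison of gains, which is established in Section~\ref{ssec:count}.

\begin{Pro}\label{pro:gains}
There are a real $\Lambda\ge1$ and an integer $C$, depending only on $p$ and $d$, such that every grid $\Gamma$ with $1\le|\Gamma|\le k$ satisfies:

\smallskip
\ni$(a)$ $g_{Ck}\le\Lambda G(\Gamma)$, if $p\le1$ or $d=1$;

\smallskip
\ni$(b)$ $g_{n+C\ell k}\le\max\big(\Lambda G(\Gamma),\,2^{-2^\ell}g_n\big)$ for all integers $n,\ell\ge1$, in all cases.
\end{Pro}

\ni{\bf Proof of Theorem~\ref{thm:main}.} Put $D=V_N-V_{2N}\ge0$. Some $j\in\{N,\dots,2N-1\}$ satisfies $V_j-V_{j+1}\le D/N$. An optimal grid $\Gamma$ at level $j$ then has $|\Gamma|\le2N$ and $G(\Gamma)\le D/N$. Set $m=2N\lceil\log(2\Lambda)\rceil$. By Lemma~\ref{lem:super} with $k=2N$, for every $n_1\ge1$,
\begin{equation}\label{eq:finish}
A_{n_1+m}-V_{2N}\le\frac1{2\Lambda}(A_{n_1}-V_{2N})_+\le\frac{N g_{n_1}}{\Lambda}.
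\end{equation}
We take $K=1+2C+2\lceil\log(2\Lambda)\rceil$.

\smallskip
\ni$(a)$ For $n_1=2CN$, Proposition~\ref{pro:gains}$(a)$ gives $Ng_{n_1}\le\Lambda D$. Thus $A_{KN}\le A_{n_1+m}\le V_{2N}+D=V_N$.

\smallskip
\ni$(b)$ If $A_{n+N}\le V_N$ there is nothing to prove. Otherwise, the gains being non-increasing,
\[
Ng_{n+N}\le A_n-A_{n+N}\le A_n-V_N .
\]
For $n_1=n+N+2C\ell N$, Proposition~\ref{pro:gains}$(b)$ gives $Ng_{n_1}\le\Lambda D+2^{-2^\ell}(A_n-V_N)$. By~\eqref{eq:finish}, $A_{n_1+m}\le V_N+2^{-2^\ell}(A_n-V_N)$, and $n_1+m\le n+K\ell N$.$\cqfd$

\bigskip
\ni{\bf Remarks.} $\bullet$ The factor $K$ on the level cannot be traded for a factor on the error. If $p=2$ and $\mu$ consists of two atoms on the real line, then $e_{2,2}(X)=0<e_2(a^{(2)},X)$.

\smallskip
\ni$\bullet$ If $V_N>0$ and $\varepsilon\in(0,1)$, claim $(b)$ shows that the distortion $(1+\varepsilon)V_N$ is reached after $O\big(N\log\log\frac{4V_1}{\varepsilon V_N}\big)$ steps. The bound obtained from~\eqref{eq:NWF} has a single logarithm.

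\subsection{Counting the steps with a large gain (proof of Proposition~\ref{pro:gains})}\label{ssec:count}

Set $\gamma=G(\Gamma)$ and call an index $n\ge1$ {\em large} if $g_n>\Lambda\gamma$. We shall see that a large step takes place near $\Gamma$. Either it sees several well separated points of $\Gamma$, which happens $O(k)$ times, or it sees a single tight cluster. In the second case, the optimality of the new point forces it very close to that cluster.

The proof uses a second parameter $M\ge32H$. The constants hidden in $\lesssim$ depend neither on $\Lambda$ nor on $M$. We shall require finitely many times that $\Lambda$ be large, in terms of $p$ and $d$ only. The value of $M$ is chosen in Step~5.

\medskip
\ni{\sc Step 1} ({\em Large steps are close to $\Gamma$}). Let $n$ be large and suppose $d(a_{n+1},\Gamma)>3Hr_n$. On $U_n$ we then have $d(x,\Gamma)\ge2Hr_n$ and $|x-a_{n+1}|\le Hr_n$. Hence $\mu(U_n)r_n^p\lesssim\gamma$, and $g_n\lesssim\gamma$ by Lemma~\ref{lem:local}. This is impossible if $\Lambda$ is large enough. So
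\begin{equation}\label{eq:close}
d(a_{n+1},\Gamma)\le3Hr_n ,
\end{equation}
and $S_n=\Gamma\cap B(a_{n+1},Mr_n)$ is nonempty. We call a large index $n$ {\em crowded} if ${\rm diam}\,S_n>r_n/M$, and {\em isolated} otherwise.

\medskip
\ni{\sc Step 2} ({\em Crowded indices}). This is a standard kind of counting argument for hierarchical nets (compare~\cite{HM}). List the points $c_1,c_2,\dots$ of $\Gamma$ in farthest-first order~\cite{Gon}: each $c_i$, $i\ge2$, is a point of $\Gamma$ farthest from $\{c_1,\dots,c_{i-1}\}$. Denote this distance by $\rho_i$ and set $\rho_1=+\infty$. The sequence $(\rho_i)$ is non-increasing, and for each $t>0$ every point of $\Gamma$ lies within $t$ of $\{c_i:\rho_i>t\}$.

Let $n$ be crowded. Choose $c,c'\in S_n$ with $t=|c-c'|\in(r_n/M,2Mr_n]$. They lie within $t/3$ of two points $c_i,c_{i'}$ with $\rho_i,\rho_{i'}>t/3$. These two points are distinct, say $i>i'$. Then $t/3<\rho_i\le|c_i-c_{i'}|\le5t/3$, so that
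\[
\frac{\rho_i}{4M}\le r_n\le3M\rho_i,\qquad|a_{n+1}-c_i|\le2Mr_n\le6M^2\rho_i .
\]
We assign $n$ to $i$. Since $|a_{n'+1}-a_{n+1}|\ge r_{n'}$ for $n<n'$, the greedy points assigned to $i$ are at mutual distance at least $\rho_i/(4M)$. By the packing bound there are at most $(1+48M^3)^dk$ crowded indices.

\medskip
\ni{\sc Step 3} ({\em Isolated indices}). Let $n$ be isolated. By~\eqref{eq:close}, $S_n\subset B(a_{n+1},4Hr_n)$. Therefore
\[
d(S_n,\Gamma\setminus S_n)\ge(M-4H)r_n\ge \tfrac12Mr_n>{\rm diam}\,S_n .
\]
Two subsets $S,S'$ of $\Gamma$ with this separation property are disjoint or nested. Otherwise we would have
${\rm diam}\,S\ge d(S',\Gamma\setminus S')>{\rm diam}\,S'\ge d(S,\Gamma\setminus S)$.
Hence $S_n$ takes at most $2k-1$ values as $n$ runs over the isolated indices.

Fix such a value $S$ and a point $c\in S$. Let $I_S$ be the set of isolated $n$ with $S_n=S$. Put $\sigma={\rm diam}\,S$ and $R=d(c,\Gamma\setminus S)\in(0,+\infty]$. For $n\in I_S$,
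\begin{equation}\label{eq:iso}
\sigma\le r_n/32,\qquad|a_{n+1}-c|\le4Hr_n,\qquad R\ge\tfrac12Mr_n\ge16Hr_n .
\end{equation}
If $2\sigma\le|x-c|\le R/2$, then $d(x,\Gamma)\ge\frac12|x-c|$. So Lemma~\ref{lem:tail} gives, for every $s>0$ with $s\ge2\sigma$,
\begin{equation}\label{eq:middle}
\mu\big(s\le|x-c|\le R/2\big)\lesssim\frac\gamma{s^p},\qquad\int_{\{s\le|x-c|\le R/2\}}|x-c|^{p-1}\mu(dx)\lesssim\frac\gamma s .
\end{equation}
For every $n\ge1$ set $t_n=\delta_n(c)$ and $w_n=\mu\big(B(c,t_n/4)\big)$. Both sequences are non-increasing. We claim that
\begin{equation}\label{eq:tw}
r_n/4\le t_n\le5Hr_n,\qquad g_n\lesssim w_nt_n^p\lesssim g_n\qquad(n\in I_S).
\end{equation}
Indeed, $U_n\subset B(c,5Hr_n)\subset B(c,R/2)$. By~\eqref{eq:middle} and Lemma~\ref{lem:local},
\[
\mu\big(U_n\setminus B(c,r_n/16)\big)\lesssim\gamma r_n^{-p}\lesssim\mu(U_n)/\Lambda .
\]
So, for $\Lambda$ large enough, $B(c,r_n/16)$ carries at least half of the mass of $U_n$. In particular it contains a point where $\delta_n>r_n/2$, whence $t_n\ge r_n/4$. It follows that $w_n\ge\mu(U_n)/2$ and $g_n\lesssim w_nt_n^p$. Next, $t_n\le r_n+|a_{n+1}-c|\le5Hr_n$. Finally, adding $c$ to $a^{(n)}$ gains at least $\big((3/4)^p-(1/4)^p\big)w_nt_n^p$. This proves~\eqref{eq:tw}.

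\medskip
\ni{\sc Step 4} ({\em Using the optimality of the new point}). Let $n\in I_S$, and assume that $I_S$ contains some $n'>n$. Write
\[
a=a_{n+1},\qquad u=|a-c|,\qquad\tau=t_{n+1}=\min(t_n,u).
\]
By~\eqref{eq:iso} and~\eqref{eq:tw} at $n$, we have $u\le 16Ht_n$ and $u\le R/4$. By the same relations at $n'$, we have $\tau\ge t_{n'}\ge r_{n'}/4$ and $w_{n+1}\tau^p\ge w_{n'}t_{n'}^p$. Hence
\begin{equation}\label{eq:tau}
8\sigma\le\tau\le u\le16H\tau,\qquad\Lambda\gamma<g_{n'}\lesssim w_{n+1}\tau^p .
\end{equation}
In problem~\eqref{eq:greedy}, the point $a$ is at least as good as $c$. This means that $\int f\,d\mu\ge0$, where
\[
f(x)=\min\big(\delta_n(x),|x-c|\big)^p-\delta_{n+1}(x)^p .
\]
On $B(c,\tau/4)$ we have $f\le-\big((3/4)^p-(1/4)^p\big)\tau^p$. Consequently $w_{n+1}\tau^p\lesssim\int f_+\,d\mu$.

If $f(x)>0$, then $x$ is captured at step $n$ and $|x-a|<|x-c|$. Hence $|x-c|>u/2\ge2\sigma$ and
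\[
f(x)\le|x-c|^p-\big(|x-c|-u\big)_+^p\le\max(1,p)\,u\,|x-c|^{p-1}.
\]
By~\eqref{eq:middle} with $s=u/2$, the integral of $f_+$ over $\{|x-c|\le R/2\}$ is $\lesssim\gamma$. By~\eqref{eq:tau} this term can be absorbed when $\Lambda$ is large enough. We are left with
\begin{equation}\label{eq:far}
0<w_{n+1}\tau^p\lesssim\int_{F_n}f\,d\mu,\qquad F_n=\{x:\ f(x)>0,\ |x-c|>R/2\}.
\end{equation}
In particular $F_n\ne\emptyset$ and $R<+\infty$. On $F_n$ we have $\delta_n(x)>|x-a|\ge\frac12|x-c|$, because $u\le R/4$. Lemma~\ref{lem:tail}, now applied to the grid $a^{(n)}$, together with~\eqref{eq:tw} and~\eqref{eq:tau}, yields
\[
\int_{F_n}f\,d\mu\lesssim\frac{u\,g_n}R\lesssim\frac{\tau\,w_nt_n^p}R .
\]
Moreover $t_n/4\le R/2$, so~\eqref{eq:middle} and~\eqref{eq:tau} give $w_n-w_{n+1}\lesssim\gamma\tau^{-p}\lesssim w_{n+1}$. Thus $\tau^p\lesssim\tau t_n^p/R$. We have found a constant $C_1=C_1(p,d)$, independent of $M$, such that
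\begin{equation}\label{eq:key}
\Big(\frac{t_{n+1}}{t_n}\Big)^{p-1}\le C_1\frac{t_n}R\qquad\mbox{whenever $n\in I_S$ is not the last element of $I_S$.}
\end{equation}

\ni{\sc Step 5} ({\em Size of $I_S$}). By~\eqref{eq:iso} and~\eqref{eq:tw}, $t_n/R\le10H/M$ on $I_S$. We now fix $M=M(p,d)\ge 32H$ so large that
\begin{equation}\label{eq:M}
C_1t_n/R\le\tfrac12(32H)^{-(p-1)_+}\qquad(n\in I_S).
\end{equation}

\ni-- {\em Case $p\le1$.} The left-hand side of~\eqref{eq:key} is at least $1$, which contradicts~\eqref{eq:M}. Hence $|I_S|=1$.

\smallskip
\ni-- {\em Case $p>1$, $d=1$.} Let $n\in I_S$ not be the last element. By~\eqref{eq:key} and~\eqref{eq:M}, $t_{n+1}\le t_n/(32H)$. So $0<|a_{n+1}-c|\le t_n/2$ by~\eqref{eq:tau}. Suppose that $n<n'$ are two such indices, with $a_{n+1}$ and $a_{n'+1}$ on the same side of $c$. Pick $x\in F_{n'}$. It is closer to $a_{n'+1}$ than to $c$, so it lies on that side too. Furthermore,
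\[
|a_{n'+1}-c|\le t_{n'}/2<|a_{n+1}-c|\le R/4<|x-c| .
\]
Thus $a_{n+1}$ lies between $a_{n'+1}$ and $x$, and $x$ cannot be captured at step $n'$. This contradiction shows that $|I_S|\le3$.

\smallskip
\ni-- {\em Case $p>1$, any $d$.} Let $n_1<\dots<n_m$ belong to $I_S$, with $m\ge2$. Put $q=\frac p{p-1}>1$ and $y_j=C_1t_{n_j}/R\le\frac12$. By~\eqref{eq:key}, $y_{j+1}\le y_j^{\,q}$. Hence $t_{n_m}/t_{n_1}\le y_1^{\,q^{m-1}-1}\le2^{1-q^{m-1}}$. By~\eqref{eq:tw} and the monotonicity of $(w_n)$,
\[
g_{n_m}\lesssim2^{-pq^{m-1}}g_{n_1}.
\]
Therefore $g_{n_m}>2^{-2^\ell}g_{n_1}$ implies $q^{m-1}\lesssim2^\ell$, hence $m\lesssim\ell$.

\medskip
\ni{\sc Step 6} ({\em Conclusion}). If $p\le1$ or $d=1$, there are at most $(1+48M^3)^dk+3(2k-1)$ large indices in total. Since $(g_n)$ is non-increasing, this proves $(a)$.

For $(b)$, suppose $g_{n+h}>\max(\Lambda\gamma,2^{-2^\ell}g_n)$. Then $n,\dots,n+h$ are all large, and the ratio of any two of their gains exceeds $2^{-2^\ell}$. By Step~5, each $I_S$ contains $\lesssim\ell$ of these indices. By Steps~2 and~3, $h<C\ell k$ for a suitable $C=C(p,d)$.$\cqfd$

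\section{Practical criteria for the rate of convergence}\label{sec:rates}

In this section $p$, $d$, the norm and $X\in L^p$ are arbitrary.

\paragraph{Regular rates.} These pass from optimal to greedy quantization with no further assumption. The proof needs only the classical Lemma~\ref{lem:super}, but we have not found the statement in the quantization literature.

\begin{Pro}\label{pro:rates}
$(a)$ For every $\beta>0$,
\[
\limsup_NN^\beta e_{p,N}(X)\le\limsup_NN^\beta e_p(a^{(N)},X)\le(1+p\beta)^{\frac1p+\beta}\limsup_NN^\beta e_{p,N}(X).
\]
$(b)$ Let $(u_N)$ be positive and non-increasing, with $u_{2N}\ge\theta u_N$ for some $\theta>0$. Then
\[
\limsup_N\frac{e_p(a^{(N)},X)}{u_N}\le\kappa(p,\theta)\limsup_N\frac{e_{p,N}(X)}{u_N}
\]
for a finite constant $\kappa(p,\theta)$.
\end{Pro}

\ni{\bf Proof.} $(a)$ The first inequality is obvious. Set $\alpha=p\beta$ and let $Q$ be a real number with $Q>\limsup_kk^\alpha V_k$. We may assume $A_n>0$ for all $n$. By Lemma~\ref{lem:super}, $A_n\to0$, so
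\[
k_n=\Big\lceil\big((1+\alpha)Q/A_n\big)^{1/\alpha}\Big\rceil\longrightarrow+\infty .
\]
For large $n$ we have $V_{k_n}\le A_n/(1+\alpha)$, and Lemma~\ref{lem:super} gives $A_{n+1}\le A_n\big(1-\frac\alpha{(1+\alpha)k_n}\big)$. Since $(1-z)^{-1/\alpha}\ge1+z/\alpha$ on $[0,1)$,
\[
A_{n+1}^{-1/\alpha}-A_n^{-1/\alpha}\ge\frac{A_n^{-1/\alpha}}{(1+\alpha)k_n}\longrightarrow(1+\alpha)^{-1-1/\alpha}Q^{-1/\alpha}.
\]
Summing over $n$ gives $\limsup_nn^\alpha A_n\le(1+\alpha)^{1+\alpha}Q$.

\smallskip
\ni$(b)$ Put $v_N=u_N^p$ and $\vartheta=\theta^p$, and choose an integer $j\ge1$ with $e^{-2^j}\le\vartheta/2$. For $i\ge j$, apply Lemma~\ref{lem:super} with $n=m=2^i$ and $k=2^{i-j}$. The ratios $z_i=A_{2^i}/v_{2^i}$ then satisfy
\[
z_{i+1}\le\vartheta^{-j-1}\,V_k/v_k+z_i/2 .
\]
Hence $\limsup_iz_i\le2\vartheta^{-j-1}\limsup_kV_k/v_k$. Finally, $A_N/v_N\le z_i/\vartheta$ for $2^i\le N<2^{i+1}$.$\cqfd$

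\medskip
Taking $\beta=1/d$ replaces the sufficient conditions of~\cite{LP,ELP} by a necessary and sufficient one.

\begin{Cor}
A greedy sequence satisfies~\eqref{eq:rate} if and only if $\limsup_NN^{1/d}e_{p,N}(X)<+\infty$. Under the assumption of Theorem~\ref{thm:Zador},
\[
\limsup_NN^{\frac1d}e_p(a^{(N)},X)\le\Big(1+\frac pd\Big)^{\frac1p+\frac1d}\widetilde J_{p,d}\Big(\int_{\R^d}\varphi^{\frac d{p+d}}d\lambda_d\Big)^{\frac1p+\frac1d}.
\]
\end{Cor}

The loss factor $(1+p/d)^{1/p+1/d}$ tends to $1$ as $d\to+\infty$. For $p=2$ and $d=10$ it is less than $1.12$.

\paragraph{Singular distributions.} Suppose that $e_{p,2N}(X)\ge\theta\,e_{p,N}(X)>0$ for all $N$. Proposition~\ref{pro:rates}$(b)$ with $u_N=e_{p,N}(X)$ gives $e_p(a^{(N)},X)\asymp e_{p,N}(X)$. This proves the conjecture of~\cite{LP} for all such distributions, and in particular whenever $e_{p,N}(X)\asymp N^{-1/s}$ for some $s>0$. When $p\le1$ or $d=1$, Theorem~\ref{thm:main}$(a)$ proves it for every distribution, up to a fixed dilation of the level.

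\paragraph{Fast rates.} Here Lemma~\ref{lem:super} is no longer enough. Suppose that $e_{p,N}(X)=O(e^{-cN^s})$ with $c,s>0$. By Theorem~\ref{thm:main}, there is $c'>0$ such that
\[
e_p(a^{(N)},X)=O\big(e^{-c'N^s}\big)\ \mbox{ if $p\le1$ or $d=1$},\qquad e_p(a^{(N)},X)=O\big(e^{-c'(N/\log N)^s}\big)\ \mbox{ in general}.
\]
For the second bound, apply claim $(b)$ at level $k$ with $n=1$ and $\ell=\lceil s\log_2k\rceil$. The same computation with~\eqref{eq:NWF} needs $\ell\asymp k^s$, and only gives $O\big(e^{-c'N^{s/(1+s)}}\big)$.

\section{Sharpness and remaining questions}\label{sec:further}

\paragraph{$\rhd$ Does Theorem~\ref{thm:main}$(a)$ extend to all $p$ and $d$?} It does not, even in the quadratic Euclidean setting.

\begin{Pro}\label{pro:counter}
Let $p=2$ and $d\ge5$, and let the norm be Euclidean. For every large enough integer $m$, there is a random vector $X$ taking $4m^2$ values such that every $L^2$-optimal greedy sequence satisfies
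\[
e_2(a^{(m^3)},X)^2\ge2^{-8^m}e_2(a^{(m^2)},X)^2>0 .
\]
\end{Pro}

The proof is in Appendix~\ref{app}. With $N=4m^2$ we have $e_{2,N}(X)=0$. So no inequality $e_2(a^{(KN)},X)\le K'e_{2,N}(X)$ can hold with $K,K'$ independent of $X$ and $N$.

\paragraph{$\rhd$ Can the double exponential be improved?} In Proposition~\ref{pro:counter}, take $N=4m^2$, $n=m^2$ and $\ell=\lfloor(m-1)/(4K)\rfloor$, so that $n+K\ell N\le m^3$. Letting $m\to+\infty$, we see that for $p=2$ and $d\ge5$, whatever $K$ is, the factor $2^{-2^\ell}$ in Theorem~\ref{thm:main}$(b)$ cannot be replaced by $2^{-\psi(\ell)}$ with $\psi(\ell)^{1/\ell}\to+\infty$.

\paragraph{$\rhd$ What is left open.} We have not treated distortion mismatch, and the two open questions of~\cite{LP} on exact asymptotic constants are not settled here. Our results raise two more.

\medskip
\ni{\bf Open question 1}: Does Theorem~\ref{thm:main}$(a)$ hold for $p=2$ and the Euclidean norm when $2\le d\le4$?

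\medskip
\ni{\bf Open question 2}: The constant $K$ given by our proof is very large and grows with $d$. When $p\le1$, can it be chosen independent of $d$?

\appendix
\section{Appendix: A slow greedy sequence (proof of Proposition~\ref{pro:counter})}\label{app}

Greedy sequences and ratios of distortions do not change when $\mu$ is multiplied by a constant, so we work with finite measures. Since $p=2$, a greedy point with positive gain is the barycenter of the atoms it captures: replacing it by this barycenter would otherwise increase the gain. Likewise $a_1$ is the barycenter of $\mu$. Greedy points therefore stay in the convex hull of the support as long as the error is positive, and we may assume $d=5$. We shall also use that an atom $x$ of mass $w$ satisfies $w\,\delta_n(x)^2\le g_n$.

\subsection{Prescribing the first points}

\begin{Lem}\label{lem:force}
Let $\nu$ be a finitely supported measure, let $z_1,\dots,z_k$ be distinct points outside its support, and let $\varepsilon>0$. There are masses $M_1,\dots,M_k>0$ such that every greedy sequence for $\nu+\sum_iM_i\delta_{z_i}$ satisfies
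\[
|a_i-z_i|\le\varepsilon\quad\mbox{and}\quad M_i|a_i-z_i|^2\le\varepsilon\qquad(1\le i\le k).
\]
\end{Lem}

\ni{\bf Proof.} Let $\Delta$ be the diameter of the whole support, and let $s>0$ be a lower bound for the mutual distances of the $z_i$. We may assume $\varepsilon<s/4$. Put $W_i=\nu(\R^d)+\sum_{j>i}M_j$. Choose $M_k,M_{k-1},\dots,M_1$ in this order, so large that
\[
k\varepsilon+W_i\Delta^2<M_i(s/4)^2,\qquad W_i\Delta\le\varepsilon M_i,\qquad W_i^2\Delta^2\le\varepsilon M_i .
\]
Assume the claim for all $j<i$. Comparing $a_i$ with $z_i$ gives $A_i\le k\varepsilon+W_i\Delta^2$, so $d(z_i,a^{(i)})<s/4$. The earlier points are at distance more than $3s/4$ from $z_i$, hence $|a_i-z_i|<s/4$. Thus $a_i$ captures $z_i$, and captures no $z_j$ with $j<i$. Being a barycenter, it satisfies $|a_i-z_i|\le W_i\Delta/M_i$.$\cqfd$

\subsection{The distribution}

We place $m^2$ heavy atoms on a product of two circular arcs, in the spirit of Lenz's configuration in distance geometry (see~\cite{Erd}). Each time the greedy sequence aims at a heavy atom, a pair of light atoms makes it miss slightly. Since $2m$ light atoms provide $m^2$ pairs, one generation of light atoms causes $m^2$ misses. We use $m$ generations.

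Write $\R^5=\R^2\times\R^2\times\R$. For $1\le i\le m$ and $0\le l\le m$, set
\[
u_i=\big(\cos\tfrac im,\sin\tfrac im\big),\quad s_i=\sin\tfrac im,\quad e=(0,1),\quad\eta_l=2^{-m^27^l},\quad R_l=m4^{m-l}.
\]
Thus $\eta_{l+1}=\eta_l^7$, $s_{i+1}-s_i\ge\frac1{2m}$, and $|u_i-u_{i'}|\ge\frac1{2m}$ for $i\ne i'$. Pairs and triples of indices are ordered lexicographically. The measure has three kinds of atoms.

\smallskip
\ni$\bullet$ {\em Heavy atoms} $c_{ij}=(u_i,u_j,0)$, $1\le i,j\le m$, with masses $w_{ij}=1+\frac{(i-1)m+j}{m^2}\in(1,2]$.

\smallskip
\ni$\bullet$ {\em Light atoms of generation} $l\in\{1,\dots,m\}$, each of mass $\eta_l^2$:
\[
x_{li}=\big(2(1+\eta_l)u_i-\eta_le,\ \eta_le,\ R_l\big),\qquad y_{lj}=\big(\eta_le,\ 2(1+\eta_l)u_j-\eta_le,\ -R_l\big),\qquad1\le i,j\le m.
\]
Since $x_{li}+y_{lj}=2(1+\eta_l)c_{ij}$, the barycenter of $c_{ij}$, $x_{li}$ and $y_{lj}$ is
\[
b_{lij}=(1+h_{lij})\,c_{ij},\qquad h_{lij}=\frac{2\eta_l^3}{w_{ij}+2\eta_l^2}.
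\]
We use the same formula to define $b_{0ij}$.

\smallskip
\ni$\bullet$ {\em Anchors} at the $m^2$ points $b_{0ij}$, with the masses given by Lemma~\ref{lem:force} for $\varepsilon=\eta_m$.

\smallskip
There are $4m^2$ atoms in all. Below, $O(\cdot)$ hides an absolute constant and $O^*(\cdot)$ hides a factor $2^{O(m)}$. The diameter of the support and the total mass outside the anchors are $O^*(1)$. For large $m$, a quantity $O^*(\eta_0)$ is smaller than any fixed power of $1/m$.

If $z$ lies within $O(\eta_0)$ of $c_{i'j'}$, the identity $|2u_i-u_{i'}|^2=1+2|u_i-u_{i'}|^2$ gives
\begin{equation}\label{eq:coarse}
|x_{li}-z|^2=R_l^2+2+2|u_i-u_{i'}|^2+O^*(\eta_0).
\end{equation}
Expanding the squares gives, for $h\ge0$ and a number $\kappa_{li}$ depending on neither $j$ nor $h$,
\begin{equation}\label{eq:fine}
|x_{li}-(1+h)c_{ij}|^2=\kappa_{li}-2\eta_ls_j+2h^2+2\eta_lh\,(s_i-s_j-2).
\end{equation}
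The same formulas hold for $y_{lj}$, with the roles of the two indices exchanged.

\subsection{The greedy dynamics}

Let $1\le l,i,j\le m$. We say that $a^{(n)}$ is in {\em state} $(l,i,j)$ if it consists of:
\begin{itemize}
\item one point within $\eta_{l'}^7$ of $b_{l'i'j'}$, for each triple $(l',i',j')<(l,i,j)$ with $l'\ge0$;
\item possibly some {\em outer} points, whose last coordinate has modulus at least $R_{l-1}-1$.
\end{itemize}
By Lemma~\ref{lem:force}, $a^{(m^2)}$ is in state $(1,1,1)$. We show that, for large $m$, one greedy step either preserves the state or moves it to the next triple.

Let $n\ge m^2$ and let $a^{(n)}$ be in state $(l,i,j)\ne(m,m,m)$. Write $\theta=\eta_{l-1}$, $\eta=\eta_l=\theta^7$ and $a=a_{n+1}$, and let $T$ be the set of atoms captured by $a$.

\medskip
\ni{\sc Step 1} ({\em Current costs}). Since $|c_{i'j'}|^2=2$,
\begin{equation}\label{eq:heavy}
w_{i'j'}\,\delta_n(c_{i'j'})^2=
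\begin{cases}8\theta^6/w_{i'j'}+O(\theta^8)&\mbox{if }(i',j')\ge(i,j),\\ O(\eta^6)&\mbox{if }(i',j')<(i,j).\end{cases}
\end{equation}
Hence $g_n\ge3\theta^6$, and $\delta_n\le3\theta^3$ at every heavy atom. By~\eqref{eq:coarse}, applied to the greedy points near the anchors, a light atom of generation $l'$ satisfies
\begin{equation}\label{eq:light}
\delta_n^2\le R_{l'}^2+2+O^*(\eta_0)\le R_{l'}^2+3 .
\end{equation}
In particular, the generations $l'\ge l$ contribute only $O^*(\eta^2)=O^*(\theta^{14})$ to $A_n$.

The set $T$ contains no anchor. Otherwise $a$ would be within $2\varepsilon$ of $a^{(n)}$. The anchors would then gain at most $m^2\varepsilon$ and the other atoms $O^*(\varepsilon)$, so that $g_n=O^*(\theta^7)$, which is false.

\medskip
\ni{\sc Step 2} ({\em $T$ contains no heavy atom}). Let $l'$ be the smallest generation present in $T$. Since $g_n\ge3\theta^6$, we have $l'<l$. Write $R=R_{l'}$, and let $\zeta$ be the last coordinate of $a$.

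Suppose that $T$ contains atoms of generation $l'$ at both heights $R$ and $-R$. By~\eqref{eq:light}, $(R\pm\zeta)^2\le R^2+3$, so $2R|\zeta|\le3$. Every atom of generation $l'$ is then at squared distance at least $R^2-3$ from $a$, and gains at most $6\eta_{l'}^2$. Adding the later generations, we get $g_n\le13m\,\eta_{l'}^2$. But a captured atom of generation $l'$ has $\delta_n^2>R^2-3$, so $g_n\ge(m^2-3)\eta_{l'}^2$. This is a contradiction for large $m$.

So all the atoms of generation $l'$ in $T$ have the same height. As $a$ is the barycenter of $T$, we get $|\zeta|\ge R_{l'}-O^*(\eta_{l'}^{12})\ge R_{l-1}-1$. Thus $a$ is an outer point, and the state is preserved.

\medskip
\ni{\sc Step 3} ({\em $T$ contains a heavy atom $c$}). Then $|a-c|\le3\theta^3$. So $c$ is the only heavy atom in $T$, and $d(a,a^{(n)})\le6\theta^3$.

Suppose that the smallest generation $l'$ present in $T$ satisfies $l'<l$. Each light atom gains at most $O^*(\theta^3)$ times its mass, so $g_n\le O(\theta^6)+O^*(\eta_{l'}^2\theta^3)$. But a captured light atom has $\delta_n\ge1$, so $g_n\ge\eta_{l'}^2\ge\theta^2$. These two bounds are incompatible. Hence $T$ contains only $c$ and atoms of generations $l'\ge l$.

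It follows that $g_n$ is at most the current cost of $c$ plus $O^*(\theta^{14})$. By~\eqref{eq:heavy}, the cost of $c_{ij}$ exceeds that of any other heavy atom by at least $\theta^6/m^2$. Therefore $c=c_{ij}$. Since $a$ is the barycenter of $T$, $|a-c_{ij}|=O^*(\eta^2)$.

We now find the atoms of generation $l$ in $T$. By~\eqref{eq:coarse} and~\eqref{eq:light}, $x_{li'}\notin T$ for $i'\ne i$. By~\eqref{eq:fine},
\[
|x_{li}-a|^2=\kappa_{li}-2\eta s_j+O^*(\eta^2).
\]
Every $z\in a^{(n)}$ is strictly farther from $x_{li}$, as the four possible cases show.
\begin{itemize}
\item If $z$ is near $b_{l'i'j'}$ with $i'\ne i$, this follows from~\eqref{eq:coarse}.
\item If $z$ is near $b_{l'ij'}$ with $l'<l$, then $\eta\le\eta_{l'}^7$, and~\eqref{eq:fine} gives
\[
|x_{li}-z|^2\ge\kappa_{li}+2h_{l'ij'}^2-O^*(\eta_{l'}^7)\ge\kappa_{li}+\eta_{l'}^6 .
\]
\item If $z$ is near $b_{lij'}$, then $j'<j$, and~\eqref{eq:fine} gives
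\[
|x_{li}-z|^2\ge\kappa_{li}-2\eta s_j+\eta/m-O^*(\eta^4).
\]
\item If $z$ is an outer point, then $|x_{li}-z|\ge R_{l-1}-1-R_l\ge2R_l$, whereas $|x_{li}-a|^2\le R_l^2+3$.
\end{itemize}
So $x_{li}\in T$. In the same way, $y_{lj}\in T$ and $y_{lj'}\notin T$ for $j'\ne j$. Here one uses that the points near $b_{li'j}$ already present have $i'<i$.

Thus $T$ consists of $c_{ij}$, $x_{li}$, $y_{lj}$ and possibly atoms of later generations. Hence $|a-b_{lij}|=O^*(\eta^{14})$, which is at most $\eta^7$ for large $m$. The state moves to the next triple.

\medskip
\ni{\sc Step 4} ({\em Conclusion}). There are $m^3$ states, and only $m^3-m^2$ steps between levels $m^2$ and $m^3$. So $a^{(m^3)}$ is in some state $(l,i,j)$ with $l\le m$. By~\eqref{eq:heavy},
\[
A_{m^3}\ge3\eta_{m-1}^6\ge\eta_m\ge2^{-8^m}
\]
for large $m$. On the other hand, Step~1 gives $A_{m^2}\le m^2\varepsilon+O^*(\eta_0^6)\le1$.$\cqfd$

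\begin{thebibliography}{99}
\small
\bibitem{BLS} C. Boutsidis, E. Liberty, M. Sviridenko (2015). Greedy minimization of weakly supermodular set functions, arXiv:1502.06528.
\bibitem{BBSS} A. Brancolini, G. Buttazzo, F. Santambrogio, E. Stepanov (2009). Long-term planning versus short-term planning in the asymptotical location problem, {\em ESAIM Control Optim. Calc. Var.} {\bf 15}, 509--524.
\bibitem{ELP} R. El Nmeir, H. Luschgy, G. Pag\`es (2022). New approach to greedy vector quantization, {\em Bernoulli} {\bf 28}(1); arXiv:2003.14145.
\bibitem{Erd} P. Erd\H{o}s (1960). On sets of distances of $n$ points in Euclidean space, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 5}, 165--169.
\bibitem{Gon} T. F. Gonzalez (1985). Clustering to minimize the maximum intercluster distance, {\em Theoret. Comput. Sci.} {\bf 38}, 293--306.
\bibitem{GL} S. Graf, H. Luschgy (2000). {\em Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer.
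\bibitem{GLP} S. Graf, H. Luschgy, G. Pag\`es (2008). Distortion mismatch in the quantization of probability measures, {\em ESAIM Probab. Stat.} {\bf 12}, 127--153.
\bibitem{HM} S. Har-Peled, M. Mendel (2006). Fast construction of nets in low-dimensional metrics and their applications, {\em SIAM J. Comput.} {\bf 35}, 1148--1184.
\bibitem{HT} D. Hsu, M. Telgarsky (2016). Greedy bi-criteria approximations for $k$-medians and $k$-means, arXiv:1607.06203.
\bibitem{LP} H. Luschgy, G. Pag\`es (2015). Greedy vector quantization, {\em J. Approx. Theory} {\bf 198}, 111--131. Statement numbers refer to arXiv:1409.0732.
\bibitem{MP} R. R. Mettu, C. G. Plaxton (2003). The online median problem, {\em SIAM J. Comput.} {\bf 32}, 816--832.
\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey, M. L. Fisher (1978). An analysis of approximations for maximizing submodular set functions I, {\em Math. Programming} {\bf 14}, 265--294.
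\end{thebibliography}

\end{document}
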